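\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bF}{\mathbf F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\cK}{\mathcal K}
\newcommand{\N}{\mathrm N}
\newcommand{\J}{\mathrm J}
\newcommand{\rd}{\mathrm d}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\sym}{\mathrm{sym}}
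\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Monodromy in extreme bidegrees]{Monodromy isomorphisms for tropical Dolbeault cohomology in extreme bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22, 14C35}

\begin{abstract}
We show that Liu's monodromy map $H^{p,0}\to H^{0,p}$ is injective for every proper variety over every non-Archimedean field. We prove his conjectural isomorphism $H^{p,q}\simeq H^{q,p}$, $p\geq q$, for $p=1$ and for $p$ equal to the dimension of the variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a non-Archimedean field $K$. Its tropical Dolbeault cohomology $H^{p,q}_\trop(X)$ is the $\rd''$-cohomology of the real forms of Chambert-Loir and Ducros \cite{CLD} on the Berkovich space $X^\an$. Liu \cite{Liu} introduced a monodromy map $\N\colon H^{p,q}_\trop(X)\to H^{p-1,q+1}_\trop(X)$. His Conjecture 5.2 predicts that
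\[\N^{p-q}\colon H^{p,q}_\trop(X)\to H^{q,p}_\trop(X)\qquad(p\geq q)\]
is an isomorphism when $X$ is proper and smooth, $K$ is algebraically closed, and the residue field $\widetilde K$ is algebraic over a finite field.

The main theorem of \cite{Liu} has two parts. First, $\N^p$ is injective on $H^{p,0}_\trop(X)$ if $X$ is proper, smooth, and comes from $k(\!(t)\!)$ with $k$ finite or of characteristic zero. Second, the conjecture holds in bidegree $(1,0)$ if $X$ comes from a strictly semistable scheme over the integers of a local field. We remove the restrictions from the first statement and the extra hypotheses from the second. We also prove the conjecture for $p=\dim X$ and every $q$.

\begin{theorem}\label{th:main}
Let $X$ be a proper scheme over a non-Archimedean field $K$.
\begin{enumerate}
\item (Theorem \ref{th:injective}) For every $p\geq0$, the map $\N^p\colon H^{p,0}_\trop(X)\to H^{0,p}_\trop(X)$ is injective. In particular, $H^{p,0}_\trop(X)$ has finite dimension.
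\end{enumerate}
Assume now that $X$ is smooth of pure dimension $n$ and that $\widetilde K$ is algebraic over a finite field.
\begin{enumerate}
\setcounter{enumi}{1}
\item (Theorem \ref{th:edge}) The map $\N\colon H^{1,q-1}_\trop(X)\to H^{0,q}_\trop(X)$ is surjective for every $q\geq1$, and bijective for $q=1$.
\item (Theorem \ref{th:top}) For $0\leq q\leq n$, the map
\[\N^{n-q}\colon H^{n,q}_\trop(X)\to H^{q,n}_\trop(X)\]
is an isomorphism, and both sides have the dimension of $H^{n-q}(X^\an,\R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier results known to us, besides \cite{Liu}, are the following.
\begin{enumerate}
\item Jell proved part (1) for $p=0,1,n$ when $X$ is smooth and $K$ is algebraically closed \cite[Proposition 3.4.11]{Jel1}.
\item The cohomology of curves was determined in \cite{JW,Jel2}; see also \cite{GJR}. Already for curves, the hypothesis on $\widetilde K$ cannot be dropped from parts (2) and (3) \cite[Remark 5.3]{Liu}.
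\item Mikami \cite{Mik1,Mik2} introduced tropical Milnor $K$-groups. He used them to describe tropical cohomology over trivially valued fields and for semistable families over a curve.
\end{enumerate}
\end{remark}

Part (1) follows from Stokes' formula on a suitable subvariety. For part (2), we represent the cohomology of a polystable skeleton by harmonic piecewise constant forms. The Hodge index theorem replaces the weight-monodromy conjecture here, much as in \cite{Ito}.

Part (3) requires turning such forms into smooth ones, which means constructing Milnor symbols with prescribed residues. This is a problem of the type posed by the Beilinson--Tate conjecture \cite{Jan}. We solve it in top degree for all function fields over the algebraic closure of a finite field (Theorem \ref{th:symbol}). The proof is a spectral gap argument based on the Lang--Weil estimate, in the spirit of Garland's method \cite{Gar} and Tao's algebraic regularity lemma \cite{Tao}.

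We do not prove the conjecture for $1<p<n$. In that range it contains the remaining cases of Parshin's conjecture on the vanishing of $K_1\otimes\Q$ for smooth projective varieties over finite fields (Remark \ref{re:parshin}).

\subsection*{Convention}
Non-Archimedean fields are complete and nontrivially valued, and $K^\circ$ is the valuation ring. Schemes are separated and of finite type over their base. Cohomology of analytic spaces refers to the underlying topology. For a locally closed subset $S$ of the special fiber of a $K^\circ$-scheme, the tube $\tube S$ is the set of analytic points reducing into $S$. Taking tubes exchanges open and closed subsets.

We use the following facts from \cite[\S\S2--3]{Liu}. The map $\N$ is the derivation of the algebra of forms that kills functions and sends $\rd'x\mapsto\rd''x\mapsto0$. It commutes with $\rd''$ and pullbacks, and $\N^p=p!\,\J$ on $(p,0)$-forms, where $\J$ exchanges $\rd'$ and $\rd''$. The complex $\sA^{p,\bullet}$ is a fine resolution of the sheaf spanned over $\R$ by the forms $\rd'\log|f_1|\wedge\dots\wedge\rd'\log|f_p|$.

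\section{Injectivity of the monodromy map}

In this section, we prove part (1) of Theorem \ref{th:main}. We use Gubler's description of forms, integration and Stokes' formula in algebraic charts \cite[\S\S4,5,7]{Gub}.

\begin{theorem}\label{th:injective}
For every proper scheme $X$ over $K$, the map $\N^p\colon H^{p,0}_\trop(X)\to H^{0,p}_\trop(X)$ is injective.
\end{theorem}

The target is $H^p(X^\an,\R)$, which has finite dimension by \cite{HL} and Mayer--Vietoris.

\begin{proof}
Let $p\geq1$ and $0\neq\omega\in H^{p,0}_\trop(X)$. The form $\omega$ stays nonzero after extension of scalars, and on some irreducible component. So we may assume that $K$ is algebraically closed and $X$ is integral.

\emph{Step 1.} We find a subvariety $Z$ of dimension $p$ with $\omega|_Z\neq0$. There are an open $U\subset X$, a closed immersion $f\colon U\to\bG_m^r$, and a nonzero superform $\alpha$ on an open subset $O\subset\Trop(U)$ such that $\omega=f^*\alpha$ over $O$. Descend $U\subset\bG_m^r$ to $U_0$ over a countable algebraically closed subfield $K_0\subset K$ with value group $\Lambda\neq0$. Then $\Trop(U)=\Trop(U_0)$ is a $\Lambda$-rational polyhedral complex. Hence $O$ contains a $\Lambda$-rational polytope $\sigma$ of dimension $p$ on which $\alpha$ vanishes nowhere.

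As $\Lambda$ is countable, some $w\in\sigma$ lies in no $\Lambda$-rational polyhedron of dimension less than $p$. The coordinates of $w$ span a $\Q$-subspace of dimension $p$ in $\R/\Lambda$. They therefore lie in the value group of an algebraically closed valued extension $L/K_0$ of transcendence degree $p$. By the fundamental theorem of tropical geometry \cite[\S3.2]{MS}, $w$ is the tropicalization of a point of $U_0(L)$.

The Zariski closure $Z_0$ of this point has dimension at most $p$, and $w\in\Trop(Z_0)$. By the choice of $w$, the set $\sigma\cap\Trop(Z_0)$ has dimension $p$. So the closure $Z$ of $Z_0\otimes K$ in $X$ is as required.

\emph{Step 2.} On a $p$-dimensional cell of a chart of $Z$, we have $\omega=a\,\rd'x_1\wedge\dots\wedge\rd'x_p$ and
\[\omega\wedge\J\omega=(-1)^{p(p-1)/2}a^2\,\rd'x_1\wedge\rd''x_1\wedge\dots\wedge\rd'x_p\wedge\rd''x_p.\]
Tropical multiplicities are positive, so $\int_{Z^\an}\omega\wedge\J\omega\neq0$. If $\J\omega=\rd''\eta$, then the integrand equals $\pm\rd''(\omega\wedge\eta)$, contradicting Stokes' formula.
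\end{proof}

\section{Symbols and valuations}

In this section, we describe closed $(p,0)$-forms by valuations, and deduce the behavior of tropical Dolbeault cohomology under alterations and closed immersions.

\begin{definition}\label{de:T}
Let $L/K$ be an extension of valued fields; in this definition the valuations may be trivial. Let $\Val(L)$ be the set of valuation rings $O_v$ of $L$ with $K^\circ\subset O_v\subset L^\circ$, and put $W_v=(L^\times/K^\times O_v^\times)\otimes\R$. Define
\[T^p(L)\subset\prod_{v\in\Val(L)}\wedge^pW_v\]
as the real span of the families $\{f_1,\dots,f_p\}=(f_1\wedge\dots\wedge f_p)_v$ with $f_i\in L^\times$. Its elements are called \emph{symbols}.
\end{definition}

For trivial valuations these are Mikami's groups \cite{Mik1} with real coefficients. We have $\{f,1-f\}=0$, so $T^p(L)$ is a quotient of $K^M_p(L)\otimes\R$. Also $\{f\}=0$ if $|f-1|<1$, so $T^p$ is unchanged by completion.

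Valuations extend to any $L'\supset L$, so $T^p(L)\to T^p(L')$ is injective. If $L'/L$ is finite and normal and $L$ is complete, then
\begin{equation}\label{eq:descent}
T^p(L)=T^p(L')^{\mathrm{Aut}(L'/L)}.
\end{equation}
Indeed, the norm in Milnor $K$-theory followed by restriction is a positive multiple of the sum over $\mathrm{Aut}(L'/L)$.

Let $Y$ be a good analytic space over a non-Archimedean extension of $K$. Let $\sF^p$ be the sheaf on $Y$ of families $(s_y\in T^p(\sH(y)))_y$ that are locally linear combinations of symbols of invertible functions.

\begin{lemma}\label{le:stalk}
The stalk of $\sF^p$ at $y$ is $T^p(\sH(y))$. If $Y=X^\an$ for a $K$-scheme $X$, then $\sF^p=\ker(\rd''\colon\sA^{p,0}\to\sA^{p,1})$, so that $H^{p,q}_\trop(X)=H^q(X^\an,\sF^p)$.
\end{lemma}

\begin{proof}
The stalk surjects onto $T^p(\sH(y))$ by density. Let $f=(f_1,\dots,f_r)$ be invertible near $y$, and let $\alpha$ be a constant $p$-form on $\R^r$. They define a symbol $\alpha(f)$, whose vanishing at a point can be tested on the image of that point in $\bG_{m,K}^{r,\an}$. So it suffices to prove, for $Y=X^\an$, that $\alpha(f)$ vanishes at $y$ if and only if the form $f^*\alpha$ vanishes near $y$.

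Let $V$ run through the strictly affinoid neighborhoods of $y$. The adic spectra $V^{\mathrm{ad}}$ are compact in the constructible topology, classical points are dense for this topology \cite{Hub}, and $\bigcap_VV^{\mathrm{ad}}=\Val(\sH(y))$.

Call an affine subspace $E\subset\R^r$ \emph{null} if $\alpha|_E=0$ and $E$ is defined by equations $\langle m,\cdot\rangle=-\log|c|$ with $m\in\mathbf Z^r$ and $c\in K^\times$. The equations $v(f^m)=v(c)$ define a constructible set $S_E$. The kernel of an exterior power of a linear map is generated by the kernel of the map. Hence the locus where $\alpha(f)_v=0$ is the union of the $S_E$ with $E$ null.

If this locus contains $\Val(\sH(y))$, then by compactness finitely many $S_E$ cover some $V^{\mathrm{ad}}$. Thus $f_\trop(V)$ lies in finitely many null subspaces, and $f^*\alpha=0$ on $V$. Conversely, if $f^*\alpha=0$ near $y$, then some $f_\trop(V)$ lies in finitely many null subspaces. The corresponding $S_E$ contain all classical points of $V$, so they cover $V^{\mathrm{ad}}$.
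\end{proof}

In particular, $\sF^p$ restricts to $\sF^p$ on analytic domains and on fibers of morphisms. If $Y$ is compact over $L$, then $Y\widehat\otimes\widehat{L^{\mathrm a}}$ is the limit of the spaces $Y\otimes L'$ with $L'/L$ finite and normal, and its sheaf $\sF^p$ is the corresponding colimit. Applying \eqref{eq:descent} to stalks gives
\begin{equation}\label{eq:galois}
H^q(Y,\sF^p)=H^q(Y\widehat\otimes\widehat{L^{\mathrm a}},\sF^p)^{\mathrm{Aut}(L^{\mathrm a}/L)},
\end{equation}
where the action is discrete.

\begin{lemma}\label{le:disc}
Let $V\subset\bA^{1,\an}_L$ be a disc $|t|\leq r$ with $r\geq0$, or a circle $|t|=r$ with $r>0$. Then $H^q(V,\sF^p)=0$ for $q>0$. The space $H^0(V,\sF^p)$ is $T^p(L)$ for a disc and $T^p(L)\oplus T^{p-1}(L)\{t\}$ for a circle.
\end{lemma}

\begin{proof}
By \eqref{eq:galois} we may assume that $L$ is algebraically closed. At points of type 1 or 4 the stalk is $T^p(L)$. At any other point $y$, choose one $a_i\in L$ in each bounded component of the complement of $y$. We claim that
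\[T^p(\sH(y))=T^p(L)\oplus\bigoplus_iT^{p-1}(L)\{t-a_i\}.\]
The $\{t-a_i\}$ generate the algebra over $T^*(L)$, and the Steinberg relation eliminates their products. The sum is direct because each $v\in\Val(L)$ has an extension $v_i$ with $W_{v_i}=W_v\oplus\R\{t-a_i\}$ and $\{t-a_j\}\in W_v$ for $j\neq i$.

We obtain an exact sequence $0\to T^p(L)\to\sF^p\to T^{p-1}(L)\otimes\mathscr Q\to0$, where $\mathscr Q$ is spanned by the slopes of the functions $\log|f|$. Let $G$ run through the trees spanned by finite subsets of $\bP^1(L)$ containing $0$ and $\infty$. Then $\mathscr Q$ is the colimit of the pullbacks of the sheaves of flows on $G$ that obey Kirchhoff's law everywhere.

On $V\cap G$, the cohomology of the sheaf of flows is computed by the boundary map from the edges meeting $V$ to the vertices in $V$. This map is onto. Its kernel is zero for a disc, which one edge leaves. For a circle, which two edges leave, it is spanned by the slope of $\log|t|$.
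\end{proof}

By topological proper base change, the lemma holds in families. Exhausting $\bA^1$ by discs gives $H^{p,q}_\trop(X\times\bA^1)=H^{p,q}_\trop(X)$. Covering $\bP^1$ by the two closed unit discs gives
\begin{equation}\label{eq:P1}
H^q(Y\times\bP^1,\sF^p)=H^q(Y,\sF^p)\oplus H^{q-1}(Y,\sF^{p-1})\cdot h,
\end{equation}
where $h\in H^{1,1}_\trop(\bP^1)$ is the coboundary of $\{t\}$. The class $h$ vanishes on both discs, and $\N h=0$.

\begin{proposition}\label{pr:motive}
Let $K$ be algebraically closed, and let $X$ be proper, smooth and connected.
\begin{enumerate}
\item If $X'\to X$ is an alteration with $X'$ smooth, then $H^{*,*}_\trop(X)$ is a direct summand of $H^{*,*}_\trop(X')$, compatibly with $\N$.
\item If $i\colon Z\to X$ is a smooth closed subscheme of codimension $c$, there is an exact sequence
\[H^{p-c,q-c}_\trop(Z)\xrightarrow{i_*}H^{p,q}_\trop(X)\to H^{p,q}_\trop(X\setminus Z)\]
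in which $i_*$ commutes with $\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The presheaf of complexes $E^p\colon S\mapsto\sA^{p,\bullet}(S^\an)$ on $K$-schemes satisfies Zariski descent. It also satisfies descent for the \v Cech nerve of a proper surjection $S'\to S$. Indeed, by proper base change this can be checked on the fiber over each $x\in S^\an$. By \eqref{eq:galois} we may extend scalars to $\widehat{\sH(x)^{\mathrm a}}$, and then the covering has a section.

These two kinds of coverings generate the $h$-topology, and $E^p$ is bounded below. Thus $E^p$ defines an $\bA^1$-local complex of $h$-sheaves with hypercohomology $H^{p,*}_\trop$. Finite correspondences act on $h$-sheaves of $\Q$-vector spaces (\cite[\S4.1]{Voe}, \cite[\S16.1]{CD}). So $H^{p,*}_\trop$ extends to a cohomological functor on $DM^{\mathrm{eff}}_{\mathrm{gm}}(K,\Q)$, and $\N$ extends to a natural transformation. By \eqref{eq:P1}, the value on $M(Z)(c)[2c]$ is $H^{p-c,*-c}_\trop(Z)$, with the same $\N$.

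Now (1) holds because the transposed graph of the alteration, divided by the degree, splits $M(X')\to M(X)$. Part (2) follows from the Gysin triangle $M(X\setminus Z)\to M(X)\to M(Z)(c)[2c]$ of \cite[\S3.5]{Voe}.
\end{proof}

\section{Symbols of top degree}

In this section, we construct symbols with prescribed residues. Let $k$ be the algebraic closure of a finite field, and let $F/k$ be finitely generated of transcendence degree $e$. Both fields carry the trivial valuation.

Suppose that $w\in\Val(F)$ has $\dim W_w=e-1$ and that its residue field is the function field of a smooth projective curve $\Gamma$. Each $z\in\Gamma(k)$ gives a composite valuation $w_z$. The kernel of $W_{w_z}\to W_w$ is spanned by a uniformizer at $z$. Dividing by it defines $\res_z\colon\wedge^eW_{w_z}\to\wedge^{e-1}W_w$.

\begin{definition}
A family $\omega\in\prod_v\wedge^eW_v$ is a \emph{piecewise symbol} if $\Val(F)$ is a finite union of sets $\{v\mid f_1,\dots,f_r\in O_v\}$ on each of which $\omega$ agrees with a symbol. It is \emph{balanced} if $\sum_z\res_z\omega_{w_z}=0$ for all $w$ as above.
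\end{definition}

\begin{theorem}\label{th:symbol}
Every balanced piecewise symbol of degree $e$ belongs to $T^e(F)$.
\end{theorem}

The case $e=0$ is trivial, so let $e\geq1$. We first prove a version on a smooth projective variety $Y$ with function field $F$.

A tuple of effective divisors is \emph{transversal} if all its partial intersections are smooth of the expected dimension, and connected when that dimension is positive. A \emph{frame} $(x;B)$ consists of a transversal $e$-tuple $B$ and a point $x\in\bigcap B_i$. Let $C$ be the real vector space generated by frames, alternating in $B$. Put $\partial(x;B)=\sum_i(-1)^{i-1}B_{\hat\imath}$, an alternating formal sum of $(e-1)$-tuples; here $B_{\hat\imath}$ omits $B_i$.

The \emph{value} of $(x;B)$ is the family equal to $b_1\wedge\dots\wedge b_e$ at valuations centered at $x$, where $b_i$ is a local equation of $B_i$, and equal to zero elsewhere. Let $C^\sym\subset\ker\partial$ be the space of cycles whose value lies in $T^e(F)$.

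\begin{proposition}\label{pr:frame}
We have $C^\sym=\ker\partial$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We record two kinds of elements of $C^\sym$. Suppose that $B_0,\dots,B_e$ pass through $x$ and that any $e$ of them are transversal. Then
\begin{equation}\label{eq:local}
\sum_{i=0}^e(-1)^i(x;B_{\hat\imath})\in C^\sym.
\end{equation}
This is a cycle, with value $\bigwedge_{i\geq1}(b_i/b_0)$ at a valuation $v$ centered at $x$. As $b_0$ is a combination of $b_1,\dots,b_e$ with unit coefficients, two of the $v(b_i)$ coincide. So the value is zero.

Next put $[B]=\sum_x(x;B)$. Let $P_1,\dots,P_e$ be principal divisors, each written as a linear combination of smooth divisors, so that every choice of one term from each is transversal. Expanding multilinearly, we have
\begin{equation}\label{eq:global}
[P_1,\dots,P_e]\in C^\sym.
\end{equation}
This is a cycle because principal divisors have degree zero on curves. Its value is $\{f_1,\dots,f_e\}$, where $P_i=\operatorname{div}f_i$.

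\emph{Step 2.} Call a line bundle, or one of its divisors, \emph{large} if its global sections surject onto its restriction to every subscheme defined by a product of at most six maximal ideals. Let $C_m\subset C$ be spanned by the frames in which at most $m$ divisors are not large. We have $C_e=C$ and $C_{-1}=0$. It suffices to show that every cycle $c\in C_m$ lies in $C^\sym+C_{m-1}$.

Choose a general large divisor $H$ of high degree through all points occurring in $c$. By \eqref{eq:local}, we may replace each frame $(x;B)$ by $\sum_i(-1)^{i-1}(x;H,B_{\hat\imath})$. Since $\partial c=0$, the result is a combination of differences $(x;H,B')-(y;H,B')$.

So let $(A,s)=(A_1,\dots,A_m,s_1,\dots,s_j)$ be a transversal $e$-tuple with $j\geq1$ and $s_i\in|L_i|$, where the $L_i$ are large. Let $g$ be a linear form on $C$ that kills $C^\sym+C_{m-1}$. We must show that $g(x;A,s)$ is independent of $x$.

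\emph{Step 3.} Take a large finite field $\bF\subset k$ over which these data and all intersection points of $(A,s)$ are defined. Fix $A$, and let $s$ vary over the finitely many tuples in $\prod|L_i|(\bF)$ such that $(A,s)$ is transversal with all its intersection points $\bF$-rational.

For each such point $x$, choose a general large divisor $H_x$ over $k$ through $x$. Since $g$ kills $C_{m-1}$, relation \eqref{eq:local} gives
\[g(x;A,s)=\sum_{i=1}^j\pm g(x;H_x,A,s_{\hat\imath}).\]
Also choose, over $k$, general $s_i'\in|L_i|$ and general large divisors $E_l,E_l'$ with $A_l+E_l\sim E_l'$. Apply \eqref{eq:global} to the principal divisors $A_l+E_l-E_l'$ and $s_i-s_i'$. The terms involving some $E_l$ or $E'_l$ lie in $C_{m-1}$. Hence $\sum_xg(x;A,s)$ is a sum of functions of $s$ each of which is independent of one $s_i$.

These are the two hypotheses of Proposition \ref{pr:count}. It follows that $g(x;A,s)$ depends only on $s$.
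\end{proof}

\begin{proof}[Proof of Theorem \ref{th:symbol}]
The pullback of $\omega$ to a finite extension of $F$ is again balanced, since each sum of residues is multiplied by the degree of a map of curves. By \eqref{eq:descent}, applied to a normal closure, we may therefore replace $F$ by any finite extension.

By \cite{dJ}, we may then assume that $F=k(Y)$ with $Y$ smooth and projective, and that the finitely many functions describing $\omega$ are morphisms to $\bP^1$, invertible outside a strict normal crossing divisor $D$. After blowing up the strata, all intersections of components of $D$ are connected.

On the valuations centered at a given point, $\omega$ is now a single symbol, whose entries are units times monomials in the local equations of $D$. Hence $\omega$ is the value of a combination $c$ of frames formed by components of $D$. Balancing at the flag valuations of the one-dimensional strata says that $\partial c=0$. Now apply Proposition \ref{pr:frame}.
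\end{proof}

The groups $T^*$ form a cycle module, a quotient of $K_*^M\otimes\R$ \cite[\S5]{Mik1}. For a $k$-scheme $S$, let $A_j(S)$ be the homology of the cycle complex with terms $\bigoplus_{\dim y=j}T^j(k(y))$.

On a smooth variety, let $\cK^p$ be the Zariski sheaf of unramified elements of $T^p$. The cycle complex resolves it \cite[\S6]{Ros}, so $A_j(S)=H^{e-j}(S,\cK^e)$ for $S$ smooth of dimension $e$. The same exactness for the kernel of $K_*^M\otimes\R\to T^*$, together with \cite{Ker}, shows that $\cK^p$ is locally spanned by symbols of units.

\begin{corollary}\label{co:kato}
Let $Y$ be smooth, projective and connected of dimension $e$ over $k$. Then $H^e(Y,\cK^e)=\R$, and $H^b(Y,\cK^e)=0$ for $b\neq e$.
\end{corollary}

\begin{proof}
We use induction on $e$, following the pattern used for Kato homology in \cite{KS}. We have $A_0(Y)=\mathrm{CH}_0(Y)\otimes\R=\R$, because the $k$-points of Jacobians are torsion. For $e>0$ we have $A_e(Y)=0$, because near the center of any valuation its elements are sums of symbols of units.

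Let $0<j<e$ and $a\in A_j(Y)$. The class $a$ vanishes outside a divisor. Pullback along a smooth alteration is injective by the projection formula \cite[\S14]{Ros}. So we may assume that $a$ comes from $A_j(D)$, where $D$ has strict normal crossings and connected intersections. Resolve the cycle complex of $D$ by those of its strata. The induction hypothesis gives $A_j(D)=H_j(\Sigma_D,\R)$, where $\Sigma_D$ is the dual complex.

Suppose that $j\leq e-2$. A general hyperplane section $H$ meets every stratum of positive dimension, and it meets those of dimension at least two in connected sets. So $\Sigma_{D+H}$ contains the cone over the $(e-2)$-skeleton of $\Sigma_D$. Thus $A_j(D)\to A_j(D+H)$ is zero, and $a=0$.

Suppose that $j=e-1$. Each $c\in H_{e-1}(\Sigma_D,\R)$ is a cycle of frames, so its value is a symbol $s_c$ by Proposition \ref{pr:frame}. The residue of $s_c$ along a prime divisor $E\not\subset D$ is zero. Indeed, at a valuation $v$ refining $\ord_E$, the local equations of $D$ span a subspace of $W_v$ of dimension less than $e$. So the boundary of $s_c$ lies in $A_{e-1}(D)$, and its iterated residues recover $c$. By comparing dimensions, every element of $A_{e-1}(D)$ is such a boundary. Hence $a=0$.
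\end{proof}

\section{Harmonic forms on the skeleton}

In this section, we prove part (2) of Theorem \ref{th:main} and the case $q=0$ of part (3).

We begin with a reduction that applies to parts (2) and (3). By \eqref{eq:galois}, we may assume that $K$ is algebraically closed and $X$ is connected. Put $k=\widetilde K$. By Chow's lemma and \cite{ALPT}, $X$ has a smooth alteration that is the generic fiber of a projective strictly polystable $K^\circ$-scheme. (The construction is a projective log smooth alteration followed by a subdivision, which can be taken projective by \cite{ALT}.) By Proposition \ref{pr:motive}, injectivity or surjectivity of a power of $\N$ can be checked on this alteration. So let $X$ have such a model, with special fiber $Y$.

We recall the structure of the model from \cite[\S\S2--5]{Ber}. Each $y\in Y$ has a \emph{chart}: a small affine neighborhood, \'etale over
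\[\mathcal S=\bA^l\times\prod_a\Spec K^\circ[t_{a0},\dots,t_{an_a}]/(t_{a0}\cdots t_{an_a}-\varpi_a),\]
with $n_a\geq1$, $0<|\varpi_a|<1$, and all $t_{ai}(y)=0$. There is a homotopy equivalence $r\colon X^\an\to\Delta$ onto a finite cell complex, the skeleton. Its cells $\tau$ correspond to the closed strata $Y_\tau$, which are smooth, projective and connected of dimension $n-\dim\tau$.

If $Y_\tau$ is the smallest stratum through $y$, we call $\tau$ the cell of $y$. Then
\[\tau=\prod_a\{x_{a0}+\dots+x_{an_a}=\ell_a,\ x_{ai}\geq0\},\qquad\ell_a=-\log|\varpi_a|,\]
and $r$ is given on the tube of the chart by $x_{ai}=-\log|t_{ai}|$. In particular, the $t_{ai}$ are unique up to order and units. A face $\sigma$ is given by $x_{ai}=0$ for $i\notin I_a$, and then $Y_\sigma$ is given by $t_{ai}=0$ for $i\in I_a$. The open set $X_\sigma=\tube{Y_\sigma}$ is the preimage of the open star of $\sigma$.

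Orient the cells. We write $\rho\prec\sigma$ if $\rho$ is a facet of $\sigma$, and $[\sigma:\rho]$ for the incidence sign. The lattice volume of $\tau$ is $|\tau|=\prod_a\ell_a^{n_a}/n_a!$. The complex of extensions by zero
\begin{equation}\label{eq:stars}
\cdots\to\bigoplus_{\dim\sigma=1}\R_{X_\sigma}\to\bigoplus_{\dim\sigma=0}\R_{X_\sigma}\to\R\to0
\end{equation}
is exact, since its stalks are augmented chain complexes of closed cells.

Let $\rho_0,\rho_1,\dots$ be the facets of $\sigma$ obtained by deleting a vertex of its factor $a$. Write $\tau\succ_a\sigma$ if $\tau$ is obtained by adding a vertex to that factor. Then
\begin{equation}\label{eq:normal}
\sum_ic_1(N_{Y_\sigma/Y_{\rho_i}})=-\sum_{\tau\succ_a\sigma}[Y_\tau]\quad\text{in }\operatorname{Pic}(Y_\sigma).
\end{equation}
Indeed, in a chart the product of all the $t_{ai}$ defines a section of the tensor product of the conormal bundles, with divisor $\sum Y_\tau$. Once $\varpi_a$ is fixed, a change of chart multiplies the factors by units whose product is $1$. So these sections glue.

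Let $D=\sum_{\sigma\succ\rho}s_\sigma Y_\sigma$ be a real divisor on $Y_\rho$. We define a function $h_D$ on the star of $\rho$, linearly in $D$. For $D=Y_\sigma$, it is zero on the cells not containing $\sigma$. On the other cells it is the coordinate $x_{ai}$ that vanishes on $\rho$ but not on $\sigma$. Let $\Aff$ be the sheaf on $X^\an$ spanned over $\R$ by the functions $\log|f|$ with $f$ invertible.

\begin{lemma}\label{le:flat}
If $D$ is numerically trivial, then $h_D\circ r\in\Aff(X_\rho)$.
\end{lemma}

\begin{proof}
Numerical triviality is a rational linear condition, and numerically trivial line bundles over $k$ are torsion. So we may assume that $D$ is integral and principal. On finitely many charts $U_i$ covering $Y_\rho$, we have $h_D\circ r=-\log|g_i|$ for monomials $g_i$. The ratios $g_i/g_j$ restrict to transition functions of $\mathcal O(D)$. After multiplying the $g_i$ by units, we have $g_i/g_j=1$ on $Y_\rho$.

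Let $x\in X_\rho$. The closed sets $\tube{U_i\cap Y_\rho}$ that contain $x$ cover a neighborhood of $x$. For these indices we have $|g_i/g_j-1|<1$ at $x$, hence near $x$. So $h_D\circ r=-\log|g_i|$ near $x$.
\end{proof}

\begin{definition}
Let $1\leq m\leq n$. A \emph{harmonic $m$-form} is a family $\omega$ of constant $m$-forms $\omega_\tau$ on the cells, compatible with restriction, such that for every $(m-1)$-cell $\rho$ the divisor
\[D_\rho=\sum_{\sigma\succ\rho}[\sigma:\rho]\,\frac{\int_\sigma\omega}{|\sigma|}\,Y_\sigma\]
is numerically trivial on $Y_\rho$.
\end{definition}

\begin{proposition}\label{pr:harmonic}
Every class in $H^m(\Delta,\R)$ is represented by a harmonic form.
\end{proposition}

\begin{proof}
Fix an ample line bundle $L$ on $Y$, and put $d_\sigma=\deg_LY_\sigma>0$. In the given class, choose the cellular cocycle $c$ that minimizes $\sum_\sigma d_\sigma c(\sigma)^2/|\sigma|$. Put $u(\sigma)=c(\sigma)/|\sigma|$ and $D_\rho=\sum[\sigma:\rho]u(\sigma)Y_\sigma$. Minimality says that $D_\rho\cdot L^{n-m}=0$ for all $\rho$. This finishes the case $m=n$.

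Let $m<n$. By the Hodge index theorem,
\[Q=\sum_\rho|\rho|\,(D_\rho^2\cdot L^{n-m-1})\leq0,\]
with equality only if every $D_\rho$ is numerically trivial.

We expand $Q$ as a sum over $(m+1)$-cells $\tau$, with factors of dimensions $n_a$. Let $\sigma_{ai}$ be the facet $x_{ai}=0$, and put $u_{ai}=[\tau:\sigma_{ai}]u(\sigma_{ai})$ and $U_a=\sum_iu_{ai}$. The facet $\sigma_{ai}$ has volume $|\tau|n_a/\ell_a$. Two distinct facets $\sigma_{ai},\sigma_{bj}$ meet in a face of volume
\[\nu_{ab}=|\tau|\,\frac{n_a(n_b-\delta_{ab})}{\ell_a\ell_b},\]
and this number is zero when they are disjoint.

Since $\partial^2\tau=0$, each ordered pair of distinct facets contributes $-d_\tau\nu_{ab}u_{ai}u_{bj}$ to $Q$. By \eqref{eq:normal}, the self-intersections contribute $-d_\tau\nu_{aa}u_{ai}^2$ for each facet. Therefore
\[Q=-\sum_\tau d_\tau\sum_{a,b}\nu_{ab}U_aU_b=\sum_\tau d_\tau|\tau|\left(\sum_a\frac{n_aU_a^2}{\ell_a^2}-\Bigl(\sum_a\frac{n_aU_a}{\ell_a}\Bigr)^2\right).\]
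The cocycle condition says that $\sum_an_aU_a/\ell_a=0$. Hence $Q=0$, all $U_a$ vanish, and all $D_\rho$ are numerically trivial.

The cochain complex of a cell is the tensor product of those of its simplex factors. The vanishing of the $U_a$ says that $c$ is killed by each partial coboundary. So on each cell $c$ lies in the tensor product of the spaces of cocycles of the factors. On a simplex, integration identifies constant forms with cocycles. Thus $c$ is given on each cell by a unique constant form, and uniqueness makes these forms compatible.
\end{proof}

Let $\omega$ be harmonic and let $\rho$ be an $(m-1)$-cell. For $x$ in the star of $\rho$, let $x*\rho$ be the cone, oriented so that $\partial(x*\rho)=\rho-x*\partial\rho$. Then
\begin{equation}\label{eq:cone}
h_\rho(x):=\int_{x*\rho}\omega=\frac{|\rho|}m\,h_{D_\rho}(x).
\end{equation}
Indeed, both sides are affine on cells, and they agree on each $\sigma\succ\rho$ by the formula for the volume of a cone.

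Let $x\in X^\an$ and $v\in\Val(\sH(x))$. Take a chart at the center of $v$ on $Y$, with cell $\tau$. Substituting $t_{ai}$ for $\rd x_{ai}$ in $\omega_\tau$ gives an element $\omega_v\in\wedge^mW_v$. Every chart containing the center gives the same element.

\begin{proposition}\label{pr:wedge}
For a harmonic $m$-form $\omega$, the rule $\beta\mapsto(\beta_v\wedge\omega_v)_v$ defines a map of sheaves $\sF^{n-m}\to\sF^n$.
\end{proposition}

\begin{proof}
Let $\beta$ be a germ at $x$, and put $L=\sH(x)$. It suffices to find $s\in T^n(L)$ equal to $\beta\wedge\omega$ on $\Val(L)$. Indeed, the locus of equality is a union of constructible sets, so the equality spreads to a neighborhood of $x$ as in Lemma \ref{le:stalk}.

We may assume that some $\wedge^nW_v$ is nonzero. Then equality holds in Abhyankar's inequality. So $\widetilde L/k$ is finitely generated, of some transcendence degree $e$, and there are $f_1,\dots,f_{n-e}\in L^\times$ giving a basis of $(|L^\times|/|K^\times|)\otimes\R$. We have $\Val(L)=\Val(\widetilde L)$ and
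\[\beta\wedge\omega=\theta\wedge\{f_1,\dots,f_{n-e}\}\]
for a piecewise symbol $\theta$ of degree $e$ on $\widetilde L$. By Theorem \ref{th:symbol}, it remains to show that $\theta$ is balanced.

Let $w\in\Val(L)$ have residue curve $\Gamma$. Extend each $\ord_z$ from $O_w^\times$ to $L^\times\otimes\R$ by letting it vanish on $K^\times$ and on fixed lifts of a basis of $W_w$. Then $\sum_z\ord_z=0$. In every degree, define $\res_z$ as contraction with $\ord_z$ followed by projection to $\wedge^*W_w$. This is a derivation, and $\sum_z\res_z$ kills symbols. So it suffices to prove that $\sum_z\res_z\omega_{w_z}=0$.

Let $\sigma$ and $\tau_z\supset\sigma$ be the cells of the centers of $w$ and $w_z$. The vector $\nu_z=(\ord_zt_{ai})$ is tangent to $\tau_z$. Our sum is the image of the constant form $\sum_z(\iota_{\nu_z}\omega_{\tau_z})|_\sigma$. By \eqref{eq:cone}, the integral of this form over an $(m-1)$-face $\rho$ of $\sigma$ is $\pm|\rho|\sum_z\rd h_{D_\rho}(\nu_z)$.

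For an integral divisor $D$ we have $\rd h_D(\nu_z)=\ord_zg_z$, where $g_z$ is the local monomial from the proof of Lemma \ref{le:flat}. So $\sum_z\rd h_D(\nu_z)$ is the degree of the pullback of $\mathcal O(D)$ along $\Gamma\to Y_\sigma\subset Y_\rho$. By linearity this holds for $D_\rho$, and that degree is zero. A constant $(m-1)$-form on $\sigma$ with zero integral over every $(m-1)$-face vanishes.
\end{proof}

If $y$ is a closed point with cell $\tau$, then the $t_{ai}$ tropicalize the open set $\tube y$ onto the interior of $\tau$. On $\tube y$ the family $\omega$ is the smooth form obtained by pulling back $\omega_\tau$. Hence
\begin{equation}\label{eq:nonzero}
\text{a nonzero harmonic form is smooth and nonzero on some open subset of }X^\an.
\end{equation}

\begin{theorem}\label{th:edge}
Let $X$ be proper and smooth of pure dimension $n$, and let $\widetilde K$ be algebraic over a finite field.
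\begin{enumerate}
\item The map $\N\colon H^{1,m-1}_\trop(X)\to H^{0,m}_\trop(X)$ is surjective for $m\geq1$, and bijective for $m=1$.
\item The map $\N^n\colon H^{n,0}_\trop(X)\to H^{0,n}_\trop(X)$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $n\geq1$ and that $X$ has a model as above.

(1) Up to sign, $\N$ is the connecting map of the exact sequence $0\to\R\to\Aff\xrightarrow{\rd'}\sF^1\to0$; compare \cite{Jel3}. Indeed, $\N\rd'h=\rd''h$ for functions $h$. So $h\mapsto(h,\rd'h)$ maps this sequence to the mapping fiber sequence of $\N\colon\sA^{1,\bullet}\to\sA^{0,\bullet+1}$. We must therefore show that $H^m(X^\an,\R)\to H^m(X^\an,\Aff)$ is zero.

For every sheaf $\mathscr G$ of real vector spaces, \eqref{eq:stars} gives a natural map from the cohomology of the complex $\bigoplus_\sigma\mathscr G(X_\sigma)$ to $H^*(X^\an,\mathscr G)$. On constant cochains it is the isomorphism $r^*$. Represent a class by a harmonic form $\omega$. By Lemma \ref{le:flat} and \eqref{eq:cone}, we have $h_\rho\circ r\in\Aff(X_\rho)$. Stokes' formula on $x*\sigma$ gives
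\[\sum_{\rho\prec\sigma}[\sigma:\rho]\,h_\rho=\int_\sigma\omega\]
on the star of $\sigma$. So the class is a coboundary with values in $\Aff$. Injectivity for $m=1$ is Theorem \ref{th:injective}.

(2) By Proposition \ref{pr:wedge} with $m=n$ and by \eqref{eq:nonzero}, harmonic $n$-forms embed into $H^{n,0}_\trop(X)$. Proposition \ref{pr:harmonic} then gives $\dim H^{n,0}_\trop(X)\geq\dim H^{0,n}_\trop(X)$. We conclude by Theorem \ref{th:injective}.
\end{proof}

\section{Monodromy isomorphisms in top degree}

In this section, we finish the proof of Theorem \ref{th:main}.

\begin{theorem}\label{th:top}
Let $X$ be as in Theorem \ref{th:edge}. For $0\leq m\leq n$, the map
\[\N^m\colon H^{n,n-m}_\trop(X)\to H^{n-m,n}_\trop(X)\]
is an isomorphism, and both sides have dimension $b_m=\dim H^m(X^\an,\R)$.
\end{theorem}

We keep the polystable model of the previous section. We will show that the source has dimension $b_m$, that the target has dimension at least $b_m$, and that the map is surjective.

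We need the following consequence of \cite[Lemma 4.4]{Ber}. Suppose that two schemes \'etale over a $K^\circ$-scheme $\mathcal S$ contain the same $\mathcal S$-scheme $Z$ as a subscheme of their special fibers. Then the two tubes of $Z$ are isomorphic over $\mathcal S$, since both are isomorphic to its tube in the fiber product.

For example, let $(z_1,\dots,z_e)$ be \'etale coordinates on a smooth $K^\circ$-scheme. The tube of $z_l=0$ is then the product of a space of dimension $e-1$ with the open unit disc in the variable $z_l$.

The next lemma follows the method of \cite{CHK}, which Mikami applied to trivially valued fields in \cite{Mik2}.

\begin{lemma}\label{le:smooth}
Let $U$ be the special fiber of a smooth $K^\circ$-scheme. The Zariski sheaf $\mathcal H^b$ associated with $U'\mapsto H^b(\tube{U'},\sF^p)$ is $\cK^p$ for $b=0$, and zero for $b>0$.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected. The compact sets $\tube{U'}$ intersect in a single point, with residue field $k(U)$ and value group $|K^\times|$. So the generic stalk of $\mathcal H^b$ is $T^p(k(U))$ for $b=0$ and zero otherwise.

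We show that every stalk injects into the generic one. Suppose that a class on $\tube U$ vanishes on $\tube{U\setminus Z}$, with $Z\neq U$ closed. It then comes from $H^b_c(\tube Z,\sF^p)$. By Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK}, after shrinking $U$ around a given point there is an \'etale map $\varphi\colon U\to\bA^1_V$, with $V$ open in an affine space, such that $Z$ maps isomorphically onto a closed subscheme $Z'$ finite over $V$ and $\varphi^{-1}Z'=Z$.

Lift $\varphi$ to $K^\circ$. It identifies $\tube Z$ with $\tube{Z'}$. So our class is the pullback of a class on $\tube V\times\bP^1$ with compact support in $\tube{Z'}$. The latter class vanishes at infinity, so it is a multiple of $h$ by \eqref{eq:P1}. It therefore vanishes on the closed unit disc over $\tube V$, which proves injectivity.

Thus $\mathcal H^b=0$ for $b>0$, and $\mathcal H^0\subset T^p(k(U))$ contains the symbols of units. It remains to see that a section $s$ of $\mathcal H^0$ is unramified along a prime divisor $Z$. Shrink around the generic point of $Z$, so that $Z$ is given by an \'etale coordinate $z_1$. After subtracting symbols of units, $s=\{z_1\}\beta$ on $\tube{U\setminus Z}$, where $\beta$ is a sum of symbols of units. By compactness, this equality holds whenever $|z_1|$ is close to $1$. On the open disc over the generic point of $Z$, both $s$ and $\beta$ are constant by Lemma \ref{le:disc}. The circle case of that lemma then gives $\beta|_Z=0$.
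\end{proof}

\begin{proposition}\label{pr:source}
Integration identifies $H^{n,n-m}_\trop(X)$ with the dual of $H^m(X^\an,\R)$.
\end{proposition}

\begin{proof}
We claim that $H^b_c(X_\sigma,\sF^n)$ is $\R$ for $b=n$ and zero otherwise. Granting this, the isomorphism with $\R$ is given by integration, which is nonzero and commutes with extension by zero. By Stokes' formula, integration defines a map from $R\Gamma_c(V,\sF^n)[n]$ to the dual of $R\Gamma(V,\R)$, naturally in the open set $V$. For $V=r^{-1}V'$, compose it with the dual of $r^*\colon R\Gamma(V',\R)\to R\Gamma(V,\R)$. The composite is an isomorphism when $V'$ is an open star, because stars are contractible. By \eqref{eq:stars}, it is an isomorphism for $V'=\Delta$.

To prove the claim, put $d=\dim\sigma$ and $e=n-d$. The presheaf $U\mapsto R\Gamma_c(\tube U,\sF^n)$ on $Y_\sigma$ has the Mayer--Vietoris property, hence satisfies Zariski descent \cite{BG}. By Corollary \ref{co:kato}, it suffices to show that its only cohomology sheaf is $\cK^e$, in degree $d$.

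\emph{Step 1.} Let $U\subset Y_\sigma$ be a small open set in a chart, where $Y_\sigma$ is given by $t_{ai}=0$ for $i\in I_a$. The remaining coordinates $z_1,\dots,z_e$ give an \'etale map $U\to\bA^e_k$. Lift it to an \'etale map $\mathcal U\to\bA^e_{K^\circ}$, and let $B$ be the tube of $U$ in $\mathcal U$. Put $\mu_a=\prod_{i\notin I_a}t_{ai}$, a monomial in the $z_l$. Comparing the chart with $\mathcal S\times_{\bA^e}\mathcal U$ gives
\[\tube U\simeq\Bigl\{(u,(t_{ai})_{i\in I_a})\ \Big|\ u\in B,\ \prod_{i\in I_a}t_{ai}=\varpi_a/\mu_a(u),\ |t_{ai}|<1\Bigr\}.\]

Let $B^\circ\subset B$ be the open set where $|\mu_a|>|\varpi_a|$ for all $a$. After rescaling, the functions $-\log|t_{ai}|$ give a proper map $\tube U\to B^\circ\times\operatorname{int}\sigma$, whose fibers are products of $d$ circles. We have $\sF^p=0$ on $B$ for $p>e$. So by Lemma \ref{le:disc}, the derived direct image of $\sF^n$ is the pullback of $\sF^e$ from $B^\circ$. Hence
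\[H_c^{b+d}(\tube U,\sF^n)=H^b_c(B^\circ,\sF^e).\]

\emph{Step 2.} The sheaf $\sF^e$ has no cohomology on $B\setminus B^\circ$. Indeed, this set is covered by its closed subsets $|z_l|\leq\epsilon$ for some $\epsilon<1$. Any intersection of these is compact and, for some $l$, lies in the tube of $z_l=0$ and is stable under decreasing $|z_l|$. It thus maps to a space of dimension $e-1$, and the nonempty fibers are closed discs. These have no cohomology by Lemma \ref{le:disc}, because $T^e$ vanishes at all points of the base.

Therefore $H^b_c(B^\circ,\sF^e)=H^b(B,\sF^e)$, compatibly with shrinking $U$. By Lemma \ref{le:smooth}, the only cohomology sheaf is in degree $d$, and it is locally isomorphic to $\cK^e$.

\emph{Step 3.} We compare these local isomorphisms at the generic point $\eta$ of $Y_\sigma$. The space $\bigoplus_pH^d_c(\tube\eta,\sF^p)$ is canonically a graded module over $T^*(k(\eta))$. By the computation in Step 1, it is free, with one generator $\theta$ in degree $d$ and the others in lower degrees. The local isomorphism is $\beta\mapsto\beta\theta$.

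Since $T^e\cdot T^{>0}=0$, a change of chart multiplies this map by a nonzero real number. So the cohomology sheaf is the subsheaf $\cK^e\theta$ of its generic stalk.
\end{proof}

\begin{lemma}\label{le:target}
For $1\leq m\leq n$, we have $\dim H^{n-m,n}_\trop(X)\geq b_m$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:wedge}, a harmonic $m$-form $\omega$ gives a linear form
\[H^n(X^\an,\sF^{n-m})\xrightarrow{\wedge\omega}H^n(X^\an,\sF^n)\xrightarrow{\int}\R.\]
By Proposition \ref{pr:harmonic}, it suffices to show that this is nonzero when $\omega\neq0$. Choose an open set as in \eqref{eq:nonzero}. On forms $\alpha$ with compact support in it, the linear form is $\int\alpha\wedge\omega$. In some algebraic chart inside this set, $\omega$ is nonzero on a cell, hence on a maximal cell, which has dimension $n$. A bump function on that cell times a complementary constant form gives $\int\alpha\wedge\omega\neq0$.
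\end{proof}

\begin{lemma}\label{le:onto}
For $1\leq m\leq n$, the map $\N^m\colon H^{n,n-m}_\trop(X)\to H^{n-m,n}_\trop(X)$ is surjective.
\end{lemma}

\begin{proof}
Put $c=n-m$. By Theorem \ref{th:edge}, we may assume that $c\geq1$. We will span $H^{c,n}_\trop(X)$ by classes each of which vanishes outside a smooth closed subscheme $i\colon Z\to X$ of dimension $m$. This suffices, because by Proposition \ref{pr:motive} and Theorem \ref{th:edge} such a class lies in
\[i_*H^{0,m}_\trop(Z)=i_*\N^mH^{m,0}_\trop(Z)=\N^mi_*H^{m,0}_\trop(Z).\]

A $(c,n)$-form on $X^\an$ comes from a compactly supported superform on $\Trop(U)$, for a single open $U\subset X$ with a closed immersion $f\colon U\to\bG_m^r$ \cite[Proposition 5.13]{Gub}. Write it as $\sum\rd'x_I\wedge\eta_I$, with $\eta_I$ of type $(0,n)$ and of compact support. The group $H^n_c(\Trop(U),\R)$ is spanned by bump forms, one chosen freely inside each maximal cell. On such a cell, $n$ of the functions $x_i=-\log|f_i|$ are affine coordinates.

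After renumbering, it therefore suffices to treat a form $\theta_1\wedge\dots\wedge\theta_c\wedge\eta$ on the preimage $V$ of a small open box in a maximal cell, chosen as follows. The form $\eta$ is a bump form of type $(0,m)$ in $x_{c+1},\dots,x_n$. For $i\leq c$, take $a_i\in K^\times$ with $\gamma_i=-\log|a_i|$ in the $i$-th side of the box. Put $\theta_i=\rd''\rd'g_i(x_i)$, where $g_i$ is smooth and equals $\min(x_i,\gamma_i)$ outside a small closed interval around $\gamma_i$. Let $S_i\subset V$ be the preimage of that interval.

Write $f_i=s_i/s_0$ with sections of a very ample line bundle. We choose the closure of the box disjoint from the tropicalization of $s_0=0$. By Bertini's theorem, there are sections $s_i'$ close to $s_i-a_is_0$, with zero loci $Z_i$, such that $Z=\bigcap_{i\leq c}Z_i$ is smooth of dimension $m$. We take them so close that $|s_i'/s_0-(f_i-a_i)|<|a_i|$ on $V$.

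The function $u_i=g_i(x_i)+\log|s_i'/s_0|$ vanishes on $V\setminus S_i$, and $\rd''\rd'u_i=\theta_i$ outside $Z_i$. Thus the class of $\theta_i$ with support in $S_i$ comes from a class with support in $Z_i$. The cup product comes from a class supported in the compact set $Z^\an\cap\bigcap S_i\cap\operatorname{supp}\eta$. By excision, it vanishes on $X\setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
For $X$ with a projective strictly polystable model over an algebraically closed field, combine Proposition \ref{pr:source} with Lemmas \ref{le:target} and \ref{le:onto}. Bijectivity for general $X$ follows by the reduction at the start of Section 5.

For the dimension, we show that the integration pairing stays perfect. Let $\phi\colon X'\to X$ be the polystable alteration. Pullback is injective and multiplies integrals by $\deg\phi$. By Verdier duality, integration gives a map of complexes of sheaves $\sF^n[n]\to\omega_{X^\an}$, where $\omega_{X^\an}$ is the dualizing complex. We use it to check the projection formula
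\begin{equation}\label{eq:projection}
\int_{X'}a\wedge\phi^*c=\int_X\phi_*a\wedge c
\end{equation}
in the following equivalent motivic way. Cup product with $c\in H^m(X^\an,\R)$ is an endomorphism of the complex of $h$-sheaves $E^n$ restricted to $X$-schemes. The transposed graph of $\phi$ is a cycle on $X\times_XX'$, so the splitting $\phi_*$ of Proposition \ref{pr:motive} is induced by a morphism of motives over $X$. Hence $\phi_*(a\wedge\phi^*c)=\phi_*a\wedge c$. Moreover, $H^{n,n}_\trop(X')=\R$ is spanned by a pullback, so $\phi_*$ preserves integrals. This proves \eqref{eq:projection}.

It follows that $H^{n,n-m}_\trop(X)$ surjects onto the dual of $H^m(X^\an,\R)$, so its dimension is at least $b_m$. For the opposite inequality, let $m\geq1$ and suppose that $a\in H^{n,n-m}_\trop(X)$ pairs to zero with $H^m(X^\an,\R)$. Let $c'\in H^m(X'^\an,\R)$. The same argument, applied to cup product with $a$, gives $\int_{X'}\phi^*a\wedge c'=\int_Xa\wedge\phi_*c'=0$. So $\phi^*a=0$ and $a=0$. The case $m=0$ is immediate from the injectivity of $\phi^*$. Finally, perfectness passes to the invariants in \eqref{eq:galois}.
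\end{proof}

\begin{remark}\label{re:parshin}
Let $X$ have a smooth projective model with special fiber $Y$. Lemma \ref{le:smooth} gives $H^{p,q}_\trop(X)=H^q(Y,\cK^p)$. This vanishes for $q>p$. It equals $\mathrm{CH}^p(Y,1)\otimes\R$ for $q=p-1$, because $T^1(F)=F^\times\otimes\R$. So Liu's conjecture in bidegree $(p,p-1)$ says that $\mathrm{CH}^p(Y,1)$ is torsion. Every $Y$ occurs in equal characteristic. Thus the full conjecture implies that $K_1(Y)\otimes\Q=0$ for every smooth projective variety $Y$ over $k$.
\end{remark}

\section{Appendix: Counting split complete intersections}

In this appendix, we prove the statement used in Proposition \ref{pr:frame}, keeping the terminology of its proof.

Let $A$ be a transversal tuple on $Y$ whose intersection $Z$ has dimension $j\geq1$. Let $L_1,\dots,L_j$ be large line bundles, and put $d=Z\cdot L_1\cdots L_j$. Let $\Omega$ be the variety of tuples $(s_1,\dots,s_j,x_1,\dots,x_d)$ such that $s_i\in|L_i|$, the tuple $(A,s)$ is transversal, and $x_1,\dots,x_d$ enumerate its intersection points. Below, $J$ always denotes a \emph{proper} subset of $\{1,\dots,j\}$, and $s_J=(s_i)_{i\in J}$.

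\begin{proposition}\label{pr:count}
Let $\bF\subset k$ be a sufficiently large finite field over which the data are defined. Let $g_1,\dots,g_d$ be real functions on $\Omega(\bF)$ such that $g_a$ is a sum of functions of $(x_a,s_J)$ for various $J$. If $g_1+\dots+g_d$ is a sum of functions of $s_J$ for various $J$, then so is each $g_a$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We recall a uniform position argument; compare \cite{BH}. Take one or two distinct smooth connected curves in $Y$, and a set $B$ of at most two points. As $s$ varies among the members of $|L_i|$ through $B$, the monodromy group of its intersection points with the curves, outside $B$, is the full product of the symmetric groups.

Indeed, the group is doubly transitive on each curve, since two further points always impose independent conditions. By largeness, some member has one double point on a chosen curve and is otherwise transversal to both curves. The incidence variety is smooth at that point, so the local monodromy is a transposition, in any characteristic. Its conjugates generate the symmetric group of the chosen curve.

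\emph{Step 2.} An \emph{index} is a set of variables $\alpha=(x_S,s_J)$ with $|S|\leq2$. Let $\Omega_\alpha$ be the variety of their possible values: $(A,s_J)$ is transversal, and the $x_a$ are distinct points of $Z\cap\bigcap_{i\in J}s_i$.

The projection $\Omega\to\Omega_\alpha$ is smooth and surjective, with geometrically irreducible fibers. To see this, choose the missing $s_i$ in an open subset of the product of the linear systems through $x_S$, nonempty by Bertini's theorem. Then enumerate the remaining points. This gives a finite \'etale covering, which is connected by Step 1.

Give $\Omega(\bF)$ the uniform measure. Let $V_\alpha$ be the space of functions that factor through $\Omega_\alpha$, and let $P_\alpha$ be the orthogonal projection onto it. We claim that, if $\alpha\cup\beta$ contains at most two point variables, then
\begin{equation}\label{eq:commute}
\|P_\alpha P_\beta-P_{\alpha\cap\beta}\|\to0\qquad\text{as }|\bF|\to\infty.
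\end{equation}

Put $\gamma=\alpha\cap\beta$. The claim is symmetric in $\alpha,\beta$ by taking adjoints, and it is trivial if one contains the other. If $|\beta\setminus\alpha|\geq2$, choose $u\in\beta\setminus\alpha$, a point variable if possible. Then $\alpha\cup u$ is an index, and induction on the size of the symmetric difference gives
\[P_\alpha P_\beta=P_\alpha P_{\alpha\cup u}P_\beta=P_\alpha P_{\gamma\cup u}+o(1)=P_\gamma+o(1).\]
So we may assume that $\alpha=\gamma\cup u$ and $\beta=\gamma\cup u'$. If exactly one of $u,u'$ is a point variable, we let it be $u$.

\emph{Step 3.} Fix $\xi\in\Omega_\alpha$, and let $\Phi$ be the fiber of $\Omega_\alpha\to\Omega_\gamma$ through $\xi$. Let $R$ be the variety of pairs $(w,w')\in\Omega\times_{\Omega_\beta}\Omega$ with $w$ over $\xi$. Both $\Phi$ and $R$ are geometrically irreducible by Step 2. Map $R$ to $\Phi$ by projecting $w'$. We show that the fiber over a general $\xi'$ is nonempty and geometrically irreducible.

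Suppose that $\alpha\cup\beta$ is an index. The values of $u'$ compatible with both $\xi$ and $\xi'$ form a nonempty open subset of $Z\cap\bigcap_{i\in J}s_i$, or of a linear system with at most three assigned base points. Our fiber is smooth over this set, and its fibers are products of two fibers of $\Omega\to\Omega_{\alpha\cup\beta}$. So it is irreducible.

Otherwise, $u$ and $u'$ are the only two divisors missing from $\gamma$. Then $\xi$ and $\xi'$ cut out two distinct curves. Our fiber parametrizes a divisor $u'$ through $x_S$, together with enumerations of its other intersection points with both curves. It is irreducible by Step 1.

Now $P_\alpha P_\beta P_\alpha$ is a Markov operator on $\Omega_\alpha(\bF)$. By the Lang--Weil estimate, its transition probability from $\xi$ to $\xi'$ is $(1+o(1))/|\Phi(\bF)|$ for all $\xi'$ outside a proper closed subset of $\Phi$. The estimates are uniform in $\xi$, since all varieties involved lie in finitely many algebraic families. As probabilities sum to one, the exceptional subset has mass $o(1)$.

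So $P_\alpha P_\beta P_\alpha-P_\gamma$ has norm $o(1)$ for the supremum norm. Being self-adjoint, it also has $L^2$-norm $o(1)$. It equals $(P_\beta P_\alpha-P_\gamma)^*(P_\beta P_\alpha-P_\gamma)$, which proves \eqref{eq:commute}.

\emph{Step 4.} We finish with a version of the Hoeffding decomposition, using only indices with $|S|\leq1$. Let $V_\alpha^\circ$ be the orthogonal complement of $\sum_{\beta\subsetneq\alpha}V_\beta$ in $V_\alpha$. Then $V_\alpha=\sum_{\beta\subset\alpha}V_\beta^\circ$.

For $\alpha\neq\beta$, the projection $P_{\alpha\cap\beta}$ kills one of $V_\alpha^\circ$ and $V_\beta^\circ$. By \eqref{eq:commute},
\[|\langle f,f'\rangle|\leq o(1)\,\|f\|\,\|f'\|\qquad(f\in V_\alpha^\circ,\ f'\in V_\beta^\circ).\]
The number of indices is fixed, so the sum of the $V_\alpha^\circ$ is direct once $\bF$ is large.

A component of $g_a$ whose index contains $x_a$ is therefore also the corresponding component of $g_1+\dots+g_d$. By hypothesis it vanishes. Hence $g_a$ has only components indexed by sets $s_J$.
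\end{proof}

\end{document}
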